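\documentclass[leqno]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}

\begin{document}
\title[Total stopping times without computer search]
{Lower Bounds for the $3X+1$ Total Stopping Time Without Computer Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Applegate and Lagarias proved that infinitely many positive integers $n$
reach $1$ under the $3x+1$ function and need more than $6.14316\log n$
iterations to do so. Their proof rests on a computer search through about
$3.5\times 10^8$ residue classes. We give a short, self-contained proof that
uses no computer. It shows that a weighted count of paths in a suitable
$3x+1$ tree stays positive at all depths. A small addition to the argument
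raises the constant above $\frac{2}{\log 4/3}\approx 6.95212$, the value
expected of a ``random'' integer.
\end{abstract}

\maketitle

\section{Introduction}

The $3x+1$ function $T:\ZZ\to\ZZ$ is defined by
\[
T(n)=\begin{cases} n/2 & \text{if $n$ is even},\\
(3n+1)/2 & \text{if $n$ is odd}.\end{cases}
\]
According to the $3x+1$ Conjecture, every positive integer has $1$ among its
iterates. The \emph{total stopping time} $\sigma_\infty(n)$ is the least $k$
with $T^{(k)}(n)=1$, and the trajectory of $n$ \emph{converges} if there is
such a $k$. For a convergent trajectory with $n>1$, the \emph{stopping time
ratio} is $\gamma(n)=\sigma_\infty(n)/\log n$, and the \emph{ones-ratio}
$\rho(n)$ is the proportion of odd numbers among the $T^{(i)}(n)$ with
$0\le i<\sigma_\infty(n)$. Odd steps multiply by at least $3/2$ and even
steps by $1/2$, so $\log n\le\sigma_\infty(n)(\log2-\rho(n)\log3)$. That is,
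\begin{equation}\label{eq:gamma}
\gamma(n)\ge\frac{1}{\log 2-\rho(n)\log 3}.
\end{equation}

Stochastic models predict that $\rho(n)$ is usually near $\frac12$ and has
limit superior about $0.609$; see Lagarias and Weiss~\cite{lw92}. Rigorous
lower bounds are harder to come by, because the integers exhibited must be
shown to reach $1$. Applegate and Lagarias~\cite{al03} obtained the
ones-ratio $\frac{14}{29}$ infinitely often, using a computer-generated
certificate with $350{,}688{,}758$ entries. Amano~\cite{am21} reached
$\frac12$ by the same method, with $19{,}065{,}883{,}794$ entries. Our purpose
is to prove the main theorem of \cite{al03} by an argument that can be checked
by hand.

\begin{theorem}\label{th:main}
Infinitely many positive integers $n$ have a convergent trajectory with
$\rho(n)\ge\frac{14}{29}$. For each of them $\gamma(n)$ is finite and
\[
\gamma(n)\ge\frac{29}{29\log 2-14\log 3}\approx 6.14316 .
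\]
\end{theorem}

The idea is to count paths in a $3x+1$ tree, with a scaling that keeps the
total constant as long as one third of the nodes branch. We show that the
deviations from this behavior are summable over the depth, uniformly in the
root. It then suffices to choose a power of $2$ that starts well. The only
outside facts used are Parseval's identity, Hoeffding's inequality for fair
coins, and the fact that $2$ is a primitive root modulo every power of $3$.

The proof owes much to earlier work. The coding of paths by parity words goes
back to Terras~\cite{te76}, and the $3$-adic averaging of preimage counts to
Wirsching~\cite{wi98}. Lemmas~\ref{le:decay} and~\ref{le:mix} are
fixed-length versions of Propositions 1.17 and 1.14 of Tao~\cite{ta22}, and
the passage from the first to the second follows his method. The plan of \S4
(weighted preimages, summable errors, a root chosen last) follows our
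recollection of a preprint of Mazur~\cite{ma26}, which deduces from Tao's
estimates that a positive proportion of integers reach $1$. We were unable to
consult that preprint, and we use no result from it or from \cite{ta22}. The
main simplification here is the proof of Lemma~\ref{le:decay}, where a short
induction replaces Tao's long analysis of a two-dimensional renewal process.

Section 2 sets up the weighted trees, \S3 proves the two estimates, and \S4
proves Theorem~\ref{th:main}. At the end of \S4 we show that the ones-ratio
can in fact be pushed past $\frac12$.

\section{3X + 1 Trees}

An integer $m$ has the even preimage $2m$ under $T$, and also the odd preimage
$(2m-1)/3$ when $m\equiv2\pmod 3$. Taking preimages repeatedly gives the
\emph{$3x+1$ tree} of a root $a\in\ZZ$. Label each edge $0$ or $1$ by the
parity of the preimage. A path leaving the root then spells a word
$w=w_1\cdots w_k$, whose \emph{weight} is $l(w)=w_1+\dots+w_k$. Write
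$W_{k,l}$ for the set of zero-one words of length $k$ and weight $l$, and put
\[
x_w=\sum_{i=1}^k w_i\,3^{w_1+\dots+w_{i-1}}\,2^{-i}.
\]
If $v\in W_{r,j}$, then the concatenation $vw$ satisfies
\begin{equation}\label{eq:concat}
x_{vw}=x_v+3^j2^{-r}x_w .
\end{equation}
A word $w\in W_{k,l}$ labels a path from $a$ exactly when
\begin{equation}\label{eq:end}
n=2^k3^{-l}(a-x_w)
\end{equation}
is an integer, and $n$ is then the endpoint of the path. Indeed, $n$ is the
result of applying the maps $m\mapsto2m$ and $m\mapsto(2m-1)/3$ to $a$ as $w$
prescribes, and neither map can remove a factor $3$ from a denominator. We
write the condition as $a\equiv x_w\pmod{3^l}$, reading congruences in
$\ZZ[\frac12]$. Different paths of length $k$ from $a$ have different
endpoints, since $w$ is recovered from the parities of the iterates of $n$.

Below, $\EE$ denotes the average over all words of a given length. A word in
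$W_{k,l}$ is \emph{balanced} if $0.49k\le l\le0.51k$. By Hoeffding's
inequality,
\begin{equation}\label{eq:hoeff}
\text{at most a proportion $2e^{-k/5000}$ of the words of length $k$ are
unbalanced.}
\end{equation}

\begin{lemma}\label{le:offset}
{\rm(i)} The numbers $2^kx_w$, for $w\in W_{k,l}$, are distinct nonnegative
integers.

{\rm(ii)} For words of length $k$, we have $\EE\,x_w=k/4$ and
$\EE\sqrt{x_w}\le11$.
\end{lemma}

\begin{proof}
(i) Two words in $W_{k,l}$ with the same $x_w$ would label paths with the same
endpoint from any root $a\equiv x_w\pmod{3^l}$.

(ii) The $s$-th power of the $i$-th term of $x_w$ has mean
$\frac12\bigl(\frac{1+3^s}{2}\bigr)^{i-1}2^{-is}$. For $s=1$ this is
$\frac14$. For $s=\frac12$ it is less than $0.354\,(0.966)^{i-1}$; sum over
$i$ and use the subadditivity of the square root.
\end{proof}

Let $g:\ZZ\to\CC$ have period a power of $3$, and let $\|g\|$ be the mean of
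$|g|$ over a period. For $w\in W_{k,l}$ define
\[
L_wg(a)=\begin{cases}3^l2^{-k}g(n)&\text{if $w$ labels a path from $a$, ending
at $n$},\\ 0&\text{if $w$ labels no path from $a$}.\end{cases}
\]
If $g$ has period $Q$, then $L_wg$ has period $3^lQ$. As $a$ runs through the
class $x_w \pmod{3^l}$, the endpoint $n$ runs through a progression with
difference $2^k$, which is prime to $Q$. Hence
\begin{equation}\label{eq:norm}
\|L_wg\|=2^{-k}\|g\| .
\end{equation}
Also $L_{vw}=L_vL_w$. Thus, with $L=L_0+L_1$, the operator $L^k$ is the sum of
$L_w$ over all words of length $k$.

The next lemma turns a bound on average into a bound at every root.

\begin{lemma}\label{le:point}
Let $g$ have period $Q$, a power of $3$. Let $W$ be a set of words of length
$k$, each satisfying $x_w\le R$ and $2^k3^{-l(w)}\ge Q$. Then, for every
$a\in\ZZ$,
\[
\Bigl|\sum_{w\in W}L_wg(a)\Bigr|\le(k+1)(R+1)\|g\| .
\]
\end{lemma}

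\begin{proof}
Fix a weight $l$ occurring in $W$, and put $H=2^k3^{-l}\ge Q$. By
\eqref{eq:end}, the endpoints of the paths of this weight are distinct
integers in an interval of length $RH$. They are covered by at most $RH/Q+1$
periods of $g$. So these paths contribute at most
$H^{-1}(RH+Q)\|g\|\le(R+1)\|g\|$. There are at most $k+1$ weights.
\end{proof}

\section{Exponential Sums}

Write $e(y)=e^{2\pi iy}$. For $q$ a power of $3$ and $y\in\ZZ[\frac12]$, put
$e_q(y)=e(y'/q)$, where $y'$ is any integer congruent to $y$ modulo $q$. If
$y$ is half an odd integer, we may take $y'=y+q/2$. Therefore
\begin{equation}\label{eq:sign}
e_q(y)=\begin{cases}\phantom{-}e(y/q)&\text{if }y\in\ZZ,\\
-e(y/q)&\text{if }y\in\frac12+\ZZ.\end{cases}
\end{equation}
For $u\in\ZZ[\frac12]$ not divisible by $3$, define
\[
S_{k,l}(u)=2^{-k}\sum_{w\in W_{k,l}}e_q(ux_w),\qquad\text{where }q=3^{l+1},
\]
with $S_{k,l}=0$ unless $0\le l\le k$. Let $0<r<k$. Splitting off the first
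$r$ letters of $w$ by \eqref{eq:concat} gives
\begin{equation}\label{eq:split}
S_{k,l}(u)=\EE\bigl[e_q(ux_v)\,Z(l(v))\bigr],\qquad
Z(j)=S_{k-r,\,l-j}(2^{-r}u),
\end{equation}
the average being over words $v$ of length $r$. The important point is that
the second factor depends on $v$ only through its weight. We also note that,
since $0.51\log_23<0.81$,
\begin{equation}\label{eq:q}
q\le2^{\lfloor0.9k\rfloor}\qquad\text{if $l\le0.51k$ and $k$ is large.}
\end{equation}

\begin{lemma}\label{le:decay}
For each $A\ge1$ there is a constant $C$ such that $|S_{k,l}(u)|\le Ck^{-A}$
for all $k\ge1$, all $l$, and all $u$ not divisible by $3$.
\end{lemma}

\begin{proof}
Put $\epsilon=\frac12\,10^{-A}$ and $\delta=(\epsilon/44)^2$. Let $k_0$ be
large in terms of $A$, and take $C=k_0^A$. The bound is trivial for
$k\le k_0$, so let $k>k_0$ and use induction on $k$. In \eqref{eq:split} we
then have $|Z(j)|\le C(k-r)^{-A}$.

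If $l>0.51k$, the bound follows from \eqref{eq:hoeff}, so assume $l\le0.51k$.
Only $u\pmod q$ matters, so we may take $u$ to be an integer divisible by $4$
with $|u|<2q$. Put $t=u/q$.

\smallskip
\emph{Case 1: $\delta\le|t|<2$.} Use \eqref{eq:split} with $r=2$. The words
$10$ and $01$ have the same weight, and their phases $e(t/2)$ and $e(t/4)$
have a sum of modulus $2\cos(\pi t/4)$. Hence, for $k_0$ large,
\[
|S_{k,l}(u)|\le\frac{1+\cos(\pi\delta/4)}{2}\,C(k-2)^{-A}\le Ck^{-A}.
\]

\emph{Case 2: $|t|<\delta$.} Choose $r$ so that $u$ is $2^{r-1}$ times an odd
integer. Then $r\ge3$, and $2^r\le2|u|<q$ gives $r\le0.9k$ by \eqref{eq:q}.
For $v$ of length $r$, the first $r-1$ terms of $ux_v$ are integers, and the
last is $v_r$ times half an odd integer. So \eqref{eq:sign} gives
\[
e_q(ux_v)=(-1)^{v_r}e(tx_v).
\]
The factor $e(tx_v)$ is close to $1$ on average. Indeed
$|e(y)-1|\le\min(2,2\pi|y|)\le4\sqrt{|y|}$, so Lemma~\ref{le:offset}(ii) gives
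$\EE|e(tx_v)-1|\le44\sqrt\delta=\epsilon$.

The sign, on the other hand, nearly cancels. By symmetry, its mean over the
words of weight $j$ is $1-2j/r$. Moreover $\EE(1-2l(v)/r)^2=1/r$. Therefore
\eqref{eq:split} and the Cauchy--Schwarz inequality give
\[
|S_{k,l}(u)|\le\bigl(\EE|1-2l(v)/r|+\epsilon\bigr)\max_j|Z(j)|
\le(r^{-1/2}+\epsilon)\,C(k-r)^{-A}.
\]
It remains to check that $r^{-1/2}+\epsilon\le(1-r/k)^A$. If
$r\ge\epsilon^{-2}$, the left side is at most $10^{-A}$, and the right side is
at least $10^{-A}$ because $r\le0.9k$. If $3\le r<\epsilon^{-2}$, the left
side is less than $\frac23$, and the right side exceeds $\frac23$ for $k_0$
large.
\end{proof}

We deduce that, for an average root, the endpoints of paths are evenly
distributed modulo $3$. Let $\chi(n)=e(n/3)$.

\begin{lemma}\label{le:mix}
For each $A\ge1$ we have
$\bigl\|\sum_{w\in W_{k,l}}L_w\chi\bigr\|=O(k^{-A})$, uniformly in $l$.
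\end{lemma}

\begin{proof}
By \eqref{eq:hoeff} and \eqref{eq:norm}, we may assume that $l\le0.51k$ and
that $k$ is large. Put $r=\lfloor0.9k\rfloor$, so that $q=3^{l+1}\le2^r$. For
$w\in W_{k,l}$,
\[
L_w\chi(a)=2^{-k}\sum_{\substack{u\bmod q\\ u\equiv2^k\ (\mathrm{mod}\ 3)}}
e_q\bigl(u(a-x_w)\bigr).
\]
Indeed, both sides vanish unless $a\equiv x_w\pmod{3^l}$, and in that case
each of the $3^l$ terms equals $\chi(n)$ by \eqref{eq:end}. Sum over $w$ and
apply Cauchy--Schwarz and Parseval's identity. Then apply \eqref{eq:split},
Lemma~\ref{le:decay}, and Cauchy--Schwarz over the weight $j$. This gives
\begin{align*}
\Bigl\|\sum_{w\in W_{k,l}}L_w\chi\Bigr\|^2
&\le\sum_{\substack{u\bmod q\\3\nmid u}}|S_{k,l}(u)|^2\\
&\le C^2(k/10)^{-2A}(r+1)\sum_{j=0}^r\ \sum_{u\bmod q}
\Bigl|2^{-r}\sum_{v\in W_{r,j}}e_q(ux_v)\Bigr|^2 .
\end{align*}
The sum over $j$ and $u$ equals $q4^{-r}N$, where $N$ counts the ordered pairs
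$(v,v')$ of words of length $r$ and equal weight with
$x_v\equiv x_{v'}\pmod q$. By Lemma~\ref{le:offset}(i), each $v$ has at most
$1+2^rx_v/q$ partners $v'$ with $x_{v'}\le x_v$. Hence
\[
q4^{-r}N\le2\,\EE\,(q2^{-r}+x_v)\le2+r/2 .
\]
The norm is therefore $O(k^{1-A})$, and $A$ is arbitrary.
\end{proof}

Let $\mathbf 1$ be the constant function $1$. The function
$h=L\mathbf 1-\mathbf 1$ equals $1$ on the class $2\pmod3$ and $-\frac12$
elsewhere, so $h=\operatorname{Re}\bigl(e(1/3)\chi\bigr)$. Summing
Lemma~\ref{le:mix} over $l$, with $A=6$, we obtain
\begin{equation}\label{eq:mix}
\|L^{k+1}\mathbf 1-L^k\mathbf 1\|=\|L^kh\|\le\|L^k\chi\|=O(k^{-5}).
\end{equation}

\section{Lower Bound Results}

Let $K_i$ be the sum of $L_w$ over the balanced words of length $2i$, and put
\[
F_i=K_1K_2\cdots K_i\,L^i\mathbf 1 .
\]
Thus $F_i(a)\ge0$ is a weighted count of the paths from $a$ that consist of
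balanced blocks of lengths $2,4,\dots,2i$, followed by $i$ unrestricted steps.

\begin{theorem}\label{th:conv}
There is a constant $c>0$ such that $\|F_i\|\ge c$ for all $i$. Moreover,
\[
\sup_{a\in\ZZ}|F_i(a)-F_{i-1}(a)|=O(i^{-2}).
\]
\end{theorem}

\begin{proof}
Let $\beta_i>0$ be the proportion of words of length $2i$ that are balanced.
By \eqref{eq:norm} and nonnegativity, $\|F_i\|=\beta_1\cdots\beta_i$. By
\eqref{eq:hoeff}, $c=\prod_{i\ge1}\beta_i$ is positive.

Next, $F_i-F_{i-1}=K_1\cdots K_{i-1}\,g_i$, where
\[
g_i=(K_i-L^{2i})L^i\mathbf 1+(L^{3i}\mathbf 1-L^{i-1}\mathbf 1).
\]
This function has period $3^{3i}$. Its first term has norm $1-\beta_i$. Its
second term telescopes into $2i+1$ differences of the form \eqref{eq:mix}.
Hence $\|g_i\|=O(i^{-4})$.

The product $K_1\cdots K_{i-1}$ is the sum of $L_w$ over the words $w$ of
length $k=i(i-1)$ made of balanced blocks of lengths $2,4,\dots,2i-2$. The
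first $m$ letters of such a word have weight at most $0.51m+O(\sqrt m)$. Since
$3^{0.51}<1.8$, the $m$-th term of $x_w$ is $O(0.9^m)$, so $x_w\le R$ for an
absolute constant $R$. Also $2^k3^{-l(w)}\ge(10/9)^k\ge3^{3i}$ once $i$ is
large. Lemma~\ref{le:point} now gives
$|F_i(a)-F_{i-1}(a)|\le(k+1)(R+1)\|g_i\|=O(i^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:conv}, we can fix $i\ge1$ such that
$|F_j(a)-F_i(a)|\le c/2$ for all $j\ge i$ and all $a$. Choose $b$ with
$F_i(b)\ge c$. Then $3\nmid b$, because the tree of a multiple of $3$ has no
edge labelled $1$. The period of $F_i$ is a power of $3$, and $2$ is a
primitive root modulo that period. So there is $a=2^s$, with $s\ge2$, for
which $F_i(a)=F_i(b)$. It follows that $F_j(a)>0$ for all $j\ge i$.

For each $j\ge i$, the tree of $a$ therefore contains a path of length
$j(j+1)$ made of balanced blocks. Its endpoint $n_j$ is a positive integer.
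The trajectory of $n_j$ cannot meet $1$ before $a$, since $a$ is not in the
cycle $\{1,2\}$. Hence
\[
\sigma_\infty(n_j)=j(j+1)+s,\qquad
\rho(n_j)\ge\frac{0.49\,j(j+1)}{j(j+1)+s}.
\]
The $n_j$ are distinct, and $\rho(n_j)\ge\frac{14}{29}$ for all large $j$
because $0.49>\frac{14}{29}$. The bound on $\gamma(n_j)$ follows from
\eqref{eq:gamma}.
\end{proof}

Keeping track of the weights in the same argument gives a result beyond that
of \cite{am21}. It is not needed for Theorem~\ref{th:main}.

\begin{theorem}\label{th:half}
There is a constant $\alpha>\frac12$ such that infinitely many positive
integers $n$ have a convergent trajectory with $\rho(n)\ge\alpha$. They
satisfy
\[
\gamma(n)\ge\frac1{\log2-\alpha\log3}>\frac2{\log4/3}.
\]
\end{theorem}

\begin{proof}
Let functions take values in $\CC[z]$, and let $|P|$ be the sum of the
absolute values of the coefficients of a polynomial $P$. Multiply each $L_w$
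by $z^{l(w)}$, and define $L$, $K_i$ and $F_i$ as before. Then \eqref{eq:norm}
and Lemma~\ref{le:point} hold with the same proofs, and $\|F_i\|\ge c$. Put
$p=(1+z)/2$, so that $|pP|\le|P|$ and $L\mathbf 1-p=zh$. Since
Lemma~\ref{le:mix} treats each weight separately, \eqref{eq:mix} becomes
$\|L^{k+1}\mathbf 1-pL^k\mathbf 1\|=O(k^{-5})$. The proof of
Theorem~\ref{th:conv}, with $p^{2i+1}L^{i-1}\mathbf 1$ in place of
$L^{i-1}\mathbf 1$, gives $|F_i(a)-p^{2i+1}F_{i-1}(a)|=O(i^{-2})$ uniformly
in $a$.

The paths counted by $F_i$ have length $d_i=i(i+2)$, and $d_i-d_{i-1}=2i+1$.
So we can fix $i\ge1$ such that
\begin{equation}\label{eq:heat}
|F_j(a)-p^{\,d_j-d_i}F_i(a)|\le c/3\qquad\text{for all $j\ge i$ and all $a$.}
\end{equation}
Let $Q$ be a power of $3$ that is a period of $F_i$, and choose $b$ with
$|F_i(b)|\ge c$. Again $3\nmid b$. The polynomial $F_i(b)$ has nonnegative
coefficients. By the central limit theorem, the sum of the coefficients of
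$p^{\,d_j-d_i}F_i(b)$ in degrees at least $d_j/2+Q$ tends to $|F_i(b)|/2$ as
$j\to\infty$. Fix $j$ for which this sum exceeds $c/3$. By \eqref{eq:heat},
every $a\equiv b\pmod Q$ is the root of a path of length $d_j$ on which the
ones outnumber the zeros by at least $2Q$.

Now start from any positive integer not divisible by $3$. Fewer than $Q$
doublings lead to the class $b\pmod Q$. From there follow the path just found,
stopping before its last edge labelled $1$. The combined path has length at
most $D=d_j+Q$ and has more ones than zeros, so its proportion of ones is at
least $\frac12+\frac1{2D}$. It ends at a positive integer congruent to
$2\pmod3$, so the construction can be repeated. Chaining such paths from the
root $4$ gives infinitely many convergent $n$ with
$\rho(n)\ge\frac12+\frac1{3D}$. The bound on $\gamma(n)$ follows from
\eqref{eq:gamma}.
\end{proof}

\section{Discussion}

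(1) What has replaced the search?

A certificate in \cite{al03} lists a good path for every residue class that
might be met, so that a single path can always be prolonged. Here many paths
are followed at once. Their endpoints fill a long interval densely enough that
the rare bad residue classes cannot contain them all. This is the content of
Lemma~\ref{le:point}. Its loss is only polynomial in the depth, so the decay
in Lemma~\ref{le:decay} is enough to absorb it.

\smallskip
(2) How far past $\frac12$ does the method go?

The constants above are effective but very large, and we have not computed the
value of $\alpha$ in Theorem~\ref{th:half}. The scaling $3^l2^{-k}$
concentrates the count on paths with ones-ratio near $\frac12$. Paths with any
fixed larger ratio carry an exponentially small share of the mean, which our
error terms are too coarse to detect directly. An approach to the value
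$0.609$ predicted in \cite{lw92} therefore seems to need a further idea.

\begin{thebibliography}{9}

\bibitem{am21}
K. Amano, \emph{Lower bounds for the total stopping time of $3x+1$ iterates
revisited}, manuscript, Gunma University, October 2021.

\bibitem{al03}
D. Applegate and J. C. Lagarias, \emph{Lower bounds for the total stopping
time of $3x+1$ iterates}, Math. Comp. \textbf{72} (2003), 1035--1049;
arXiv:math/0103054.

\bibitem{lw92}
J. C. Lagarias and A. Weiss, \emph{The $3x+1$ problem: two stochastic models},
Ann. Appl. Probab. \textbf{2} (1992), 229--261.

\bibitem{ma26}
L. Mazur, preprint on positive-density Collatz convergence in logarithmic
time, 2026 (cited from memory).

\bibitem{ta22}
T. Tao, \emph{Almost all orbits of the Collatz map attain almost bounded
values}, Forum Math. Pi \textbf{10} (2022), e12; arXiv:1909.03562.

\bibitem{te76}
R. Terras, \emph{A stopping time problem on the positive integers}, Acta
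Arith. \textbf{30} (1976), 241--252.

\bibitem{wi98}
G. J. Wirsching, \emph{The Dynamical System Generated by the $3n+1$ Function},
Lecture Notes in Math. 1681, Springer, 1998.

\end{thebibliography}
\end{document}
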